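\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\ve}{\varepsilon}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\capp}{cap}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\var}{var}

\title{Homogenization for advection-diffusion among\\ moving obstacles in a random flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A scalar diffuses in a time-dependent random incompressible flow, in dimension $d\ge3$, and is absorbed on an array of obstacles of small intensity $\rho$. The obstacles are shown to act asymptotically as a constant, non-random rate of loss. This holds for every locally bounded, stationary, ergodic flow of finite mean speed. The obstacles may move, and need not be independent. The result extends a theorem of Haynes, Hoang, Norris and Zygalakis for steady periodic flows and fixed Poisson obstacles. For Poisson obstacles and bounded flows which are periodic or have a finite range of dependence, the mean-square error is bounded by a multiple of $\rho^{1/2}$, $\rho\log(1/\rho)$ or $\rho$, according as $d=3$, $d=4$ or $d\ge5$. In the original periodic setting these orders are exact. The loss rate exceeds the Newtonian capacity of an obstacle unless fluid and obstacles move together by translation. Examples show that the conditions on the dimension and on the mean speed cannot be dropped.
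\end{abstract}

\noindent\textbf{AMS subject classification (MSC2020)}\quad 35B27, 60K37, 60J60, 60G55

\section{Introduction}

We study a scalar which diffuses in an incompressible flow and is absorbed on a sparse array of obstacles. Haynes, Hoang, Norris and Zygalakis \cite{HHNZ} proposed this as a description of water vapour condensing on ice crystals in turbulent air, and asked how the loss of vapour depends on the flow. They proved a homogenization theorem, without a rate, for a steady, periodic, Lipschitz, mean-zero flow and a fixed Poisson array. Here the flow is random and varies in time, and the obstacles may move and may be correlated. We also find the order of the error.

Except in the last section, $d\ge3$. Let $(\theta_{t,x})$ be a jointly measurable, measure-preserving, ergodic action of $\R\times\R^d$ on a probability space $\Omega$. A random vector $v$ on $\Omega$ defines a velocity field $v(t,x)=v(\theta_{t,x}\omega)$. Our hypothesis on the flow is the following.
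\begin{itemize}
\item[(V)] Every realization of $v$ is locally bounded and is divergence-free in $x$, and $\E|v|<\infty$.
\end{itemize}
A particle of the scalar follows the equation
\begin{equation}\label{SDE}
dX_t=dW_t+v(t,X_t)\,dt,
\end{equation}
where $W$ is a Brownian motion. Write $P_{s,x}$ and $E_{s,x}$ for probability and expectation, given $\omega$, when $X_s=x$, and put $P_x=P_{0,x}$. The symbols $\PP$ and $\E$ average over all randomness, with $X_0=0$ unless a subscript says otherwise.

An \emph{obstacle} is a path $o=(o_t)_{t\in\R}$ of non-empty compact subsets of $\R^d$, continuous in the Hausdorff metric. Let $\nu=\nu_\omega$ be a $\sigma$-finite kernel from $\Omega$ to the set of obstacles. We suppose it stationary: $\nu_{\theta_{t,x}\omega}$ is the image of $\nu_\omega$ under $o\mapsto(o_{t+s}-x)_{s\in\R}$. For a time interval $I$, define the \emph{sausage} and its volume by
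\[
S_I=S_I(X)=\{o:X_s\in o_s\text{ for some }s\in I\},\qquad \La_I=\nu(S_I).
\]
When $I=[0,t]$ we write $S_t$ and $\La_t$. We assume that
\begin{itemize}
\item[(O)] $0<\E\La_1<\infty$.
\end{itemize}
The main example is that of \emph{carried obstacles}. Let $K$ be a compact set of positive Newtonian capacity. Let $w$ be a second field satisfying (V), locally Lipschitz in $x$ (locally uniformly in $t$), whose trajectories $\Phi_t(z)$, with $\Phi_0(z)=z$, exist for all time. Take $\nu$ to be the image of Lebesgue measure under $z\mapsto(K+\Phi_t(z))_{t\in\R}$. Then (O) always holds, by Theorem \ref{CAP}. The choice $w=0$ gives fixed obstacles, and $w=v$ gives obstacles suspended in the fluid. A general $\nu$ also allows obstacles to rotate, deform, diffuse or cluster in response to the flow.

For each $\rho\in(0,1]$, the array is a point process $\mu$ of obstacles, independent of $X$ given $\omega$. Write $E_\mu$ and $\var_\mu$ for mean and variance over $\mu$, given $\omega$. Only two moments of $\mu$ are constrained.
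\begin{itemize}
\item[(P)] Given $\omega$, the intensity of $\mu$ is $\rho\nu$ and its second factorial moment measure is $\rho^2g_\rho\,\nu\otimes\nu$. There are finite constants $C_0$ and $L(\delta)$ such that, for all $\delta>0$ and all $\omega$, $\rho$ and $o$,
\[
g_\rho\le C_0,\qquad \rho\,\nu\{o':g_\rho(o,o')>1+\delta\}\le L(\delta).
\]
\end{itemize}
A Poisson array has $g_\rho=1$. Condition (P) also holds for carried obstacles started from $\rho^{-1/d}P$, where $P$ is a stationary point process of unit intensity, independent of $\omega$, whose pair correlation function is bounded and tends to $1$ at infinity.

Let $f\in L^2(\R^d)$, and write $\|\cdot\|$ for the $L^2$ norm. Let $u_0$ solve
\[
\partial_tu+v\cdot\nabla u=\tfrac12\Delta u
\]
in the whole space with initial data $f$, and let $u$ solve the same problem with Dirichlet conditions on the obstacles. (The sign of $v$ is opposite to that in \cite{HHNZ}.) Solutions are understood probabilistically. Thus, if $T$ is the first time at which $X$ meets an obstacle of $\mu$, then
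\[
u_0(t,y)\,dy=\int f(x)P_x(X_t\in dy)\,dx,\qquad
u(t,y)\,dy=\int f(x)P_x(X_t\in dy,\ T>t\mid\mu)\,dx .
\]
Up to a null event, $T>t$ means that $\mu(S_t)=0$.

We will show that, under (V), (O) and (P), there is a constant $\gamma\in(0,\infty)$ such that
\begin{equation}\label{MAIN}
\sup_{t\ge0}\ \sup_{\|f\|\le1}\ \E\,\|u(t)-e^{-\rho\gamma t}u_0(t)\|^2\to0\qquad\text{as }\rho\to0.
\end{equation}
There are also versions for almost every flow and for the killed particle. Any homogenization theorem for the whole space, such as those of \cite{Oel,LOY,Feh}, therefore passes to the perforated domain, with an added loss term $-\gamma$. No such theorem is needed for (\ref{MAIN}), which applies equally to superdiffusive flows \cite{KO}.

For Poisson arrays in bounded flows which are periodic or have a finite range of dependence, we will bound the left side of (\ref{MAIN}) by a multiple of
\begin{equation}\label{RATE}
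\ve_\rho=\rho\,m(1/\rho),\qquad
m(t)=\begin{cases}t^{1/2},&d=3,\\ 1+\log t,&d=4,\\ 1,&d\ge5,\end{cases}\qquad t\ge1.
\end{equation}
(For $t<1$ put $m(t)=1$.) In the setting of \cite{HHNZ}, the mean-square homogenization error is of exactly this order, for every flow and all non-zero data. For carried obstacles we will also show that $\gamma\ge\capp(K)$, and determine the cases of equality.

Without advection the problem is classical \cite{Kac,RT,PV,CM}; for constant drift see \cite{EL}. For the Laplacian with fixed holes, general stationary arrays are treated in \cite{GHV,Sato}. Condition (P) does not include all of these. Rates and fluctuations for constant-coefficient operators appear in \cite{FOT,Giu,HJ,BF}, and our exponent for $d=3$ agrees with that of \cite{FOT}. For random walks among moving traps see \cite{DGRS}. We know of no earlier result of the form (\ref{MAIN}) for a general random flow, and of no earlier rate for a non-constant flow.

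From \cite{HHNZ} we take the use of Kingman's theorem to define $\gamma$ and, for Poisson arrays, the expression of the first two moments of $u$ through sausages. The other arguments there depend on Gaussian bounds at all scales and on uniform ergodicity on the torus. Neither is available under (V). We rely instead on Nash's bound for the transition density, which is the same for all incompressible flows. It shows that no single obstacle is likely to be met, so that a variance estimate controls the loss over a time $\delta/\rho$. These short steps are then combined in an order which requires no independence.

Section \ref{REV} collects facts about the diffusion. Section \ref{EX} constructs $\gamma$, and Section \ref{EST} estimates $\La_t-\gamma t$ for bounded flows. In Section \ref{DEP} we compare $\gamma$ with the capacity. The homogenization theorems are proved in Section \ref{HOM}, using only Sections \ref{REV} and \ref{EX}. The upper and lower bounds on the error follow in Section \ref{ROC}, and Section \ref{FAIL} gives two counterexamples.

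\section{Review of diffusion in an incompressible flow}\label{REV}

Fix a locally bounded, divergence-free drift. Up to its explosion time $\zeta$, equation (\ref{SDE}) has a unique weak solution, which is a strong Markov process. When the process is killed on leaving a ball, its transition density is the Dirichlet fundamental solution, which is positive \cite{Aro}. Since $\divv v=0$, the adjoint equation has the same form, and the drift drops out of the energy identity. Nash's argument \cite{Nash} therefore applies with a constant depending only on $d$. Letting the ball increase to $\R^d$, we find that the density of $X_t$ on $\{t<\zeta\}$ satisfies
\begin{equation}\label{NASH}
0<p(s,x;t,y)\le C_d(t-s)^{-d/2},\qquad \int p(s,x;t,y)\,dx\le1.
\end{equation}

The following lemma is of a familiar kind \cite{PS}. We include a proof because the drift is only integrable. Put $\eta_t=\theta_{t,X_t}\omega$, and let $\cF_t$ be generated by $\omega$ and the path up to time $t$.

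\begin{lemma}\label{STAT}
Assume {\rm(V)}. Then $\PP(\zeta=\infty)=1$, and the shifts $\Theta_t(\omega,X)=(\eta_t,X_{t+\cdot}-X_t)$ form an ergodic semigroup preserving $\PP$. For almost every $\omega$, the diffusion preserves Lebesgue measure between any two times $0\le s<t$. For carried obstacles, $\theta_{t,\Phi_t(0)}\omega$ has the same law as $\omega$.
\end{lemma}

\begin{proof}
For $F\ge0$ on $\Omega$, stationarity and (\ref{NASH}) give
\begin{equation}\label{MT}
\E(F(\eta_t);t<\zeta)=\E\Big(F\int p(-t,-y;0,0)\,dy\Big)\le\E F.
\end{equation}
Taking $F=|v|$ shows that $\int_0^{t\wedge\zeta}|v(s,X_s)|\,ds$ is integrable, so there is no explosion. Taking $F=1$ now shows that the inner integral in (\ref{MT}) is almost surely $1$. Hence $\eta_t$ has the law of $\omega$ and, by the Markov property, $\Theta_t$ preserves $\PP$.

Put $a_{s,t}(y)=\int p(s,x;t,y)\,dx\le1$. By Fubini, almost surely, $a_{0,n}=1$ almost everywhere for all positive integers $n$. For $t<n$ we have $a_{0,n}(y)=\int a_{0,t}(x)p(t,x;n,y)\,dx$, which forces $a_{0,t}=1$ almost everywhere. Finally $a_{s,t}\ge a_{0,t}$. So Lebesgue measure is preserved.

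Let $\Gamma$ be bounded and invariant under all $\Theta_t$, and put $\psi(\omega)=E_0\Gamma$. Then $\psi(\eta_t)=\E(\Gamma|\cF_t)$ is a martingale with constant $L^2$ norm, so $\psi(\eta_t)=\psi(\omega)=\Gamma$ almost surely. Since $p>0$, the group of $(t,y)$ for which $\psi\circ\theta_{t,y}=\psi$ almost surely has positive Lebesgue measure. It is thus all of $\R\times\R^d$, and $\psi$ is constant.

For the last assertion, let $B=[0,1]^d$. As $\Phi_t$ preserves volume,
\begin{align*}
\E F(\theta_{t,\Phi_t(0)}\omega)&=\int_B\E F(\theta_{t,\Phi_t(z)}\omega)\,dz
=\int\E\big(F(\theta_{t,y}\omega);\Phi_t^{-1}(y)\in B\big)\,dy\\
&=\int\E\big(F;\,y+\Phi_{-t}(0)\in B\big)\,dy=\E F.\qedhere
\end{align*}
\end{proof}

We may therefore disintegrate $\int P_x\,dx=\int P^{t,y}\,dy$, where $P^{t,y}$ is a probability measure under which $X_t=y$. Under $P^{t,y}$, for $s<t$, the position $X_s$ has density $p(s,\cdot\,;t,y)$. In this notation,
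\begin{equation}\label{REP}
u_0(t,y)=E^{t,y}f(X_0),\qquad u(t,y)=E^{t,y}\big(f(X_0);\mu(S_t)=0\big).
\end{equation}
Here and below, $\mu$ is held fixed in expectations over the path.

For carried obstacles we have a simple bound on hitting probabilities. Let $Z$ be a trajectory of $w$ and let $\phi\in C_c^\infty(\R^d)$ satisfy $\phi\ge1_K$. It\^o's formula, applied up to the hitting time, gives
\begin{multline}\label{ITO}
P_{s,x}\big(X_r-Z_r\in K\text{ for some }r\in[s,t]\big)\le\phi(x-Z_s)\\
+E_{s,x}\int_s^t\Big(\tfrac12|\Delta\phi|(X_r-Z_r)+|v(r,X_r)-w(r,Z_r)|\,|\nabla\phi|(X_r-Z_r)\Big)dr.
\end{multline}

The remaining facts are needed only for rates. If $|v|\le M$ then, for $0<t-s\le2$ and with $C=C(d,M)$, we have Aronson's bounds \cite{Aro}
\begin{equation}\label{ARO}
C^{-1}(t-s)^{-d/2}e^{-C|x-y|^2/(t-s)}\le p(s,x;t,y)\le C(t-s)^{-d/2}e^{-|x-y|^2/C(t-s)}.
\end{equation}
Suppose also that $v=\frac12\divv\beta$ for an antisymmetric matrix field with $|\beta|\le M$. The generator is then uniformly elliptic in divergence form, and (\ref{ARO}) holds for all $s<t$. Moreover, by Nash's continuity theorem, there is an $\alpha=\alpha(d,M)>0$ such that
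\begin{equation}\label{HOL}
|E_{s,x}\psi(X_{n'})-E_{0,y}\psi(X_{n'})|\le C(n/n')^\alpha\|\psi\|_\infty
\qquad(0\le s\le n\le n'/2,\ |x-y|^2\le n).
\end{equation}

Put $\sigma=\rho^{-1/2}$. Write $u^{(\sigma)}(t,x)=u(\sigma^2t,\sigma x)$, where $u$ has initial data $f(\cdot/\sigma)$, and define $u_0^{(\sigma)}$ in the same way. If $v$ is bounded and $\Z^{1+d}$-periodic, with zero spatial mean at each time, then it has a bounded periodic $\beta$. By \cite[Theorem 1.1]{GS}, there is then a constant positive-definite matrix $\bar a$ such that $p$ differs from the heat kernel of $\frac12\divv\bar a\nabla$ by at most $C(t-s)^{-(d+1)/2}e^{-|x-y|^2/C(t-s)}$. Hence
\begin{equation}\label{GSE}
\|u_0^{(\sigma)}(t)-\bar u_0(t)\|\le C\sigma^{-1}t^{-1/2}\|f\|,
\end{equation}
where $\bar u_0$ solves $\partial_t\bar u_0=\frac12\divv\bar a\nabla\bar u_0$ with initial data $f$.

\section{Existence of a growth rate for the sausage in a stationary flow}\label{EX}

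For $R<\infty$, let $N_j=\{o:o_j\subseteq B(X_j,R)\}$ be the set of obstacles near the particle at time $j$. If $X_j$ has a density bounded by $a$, then any given obstacle lies in $N_j$ with probability at most $CR^da$. As $R\to\infty$, the set $N_j$ increases to the set of all obstacles.

\begin{theorem}\label{LLN}
Assume {\rm(V)} and {\rm(O)}. The limit $\gamma=\lim_{t\to\infty}\E\La_t/t$ exists in $(0,\infty)$. For all $0\le a<b$, almost surely, $\La_{[at,bt]}/t\to(b-a)\gamma$ as $t\to\infty$.
\end{theorem}

\begin{proof}
We have $\La_{s+t}\le\La_s+\La_t\circ\Theta_s$. By Kingman's theorem \cite{King} and monotonicity in $t$, the ratio $\La_t/t$ converges almost surely and in $L^1$. Since also $\La_t\circ\Theta_s\le\La_{s+t}$, the limit is invariant under every $\Theta_s$. It is therefore a constant $\gamma$, which settles the case $a=0$.

For $a>0$, $L>0$ and $at\ge L$,
\[
\La_{bt}-\La_{at}\le\La_{[at,bt]}\le\frac1L\int_{at-L}^{bt}\La_L\circ\Theta_s\,ds.
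\]
Divide by $t$, apply Birkhoff's theorem on the right, and then let $L\to\infty$.

It remains to see that $\gamma>0$. Put $A_j=S_{[j,j+1]}\cap N_j$, and choose $R$ so that $c=\E\nu(A_0)>0$. For $j\ge i+2$, conditioning on $\cF_{i+1}$ and using (\ref{NASH}) gives
\[
\E\nu(A_i\cap A_j)\le cCR^d(j-i-1)^{-d/2}.
\]
Apply Bonferroni's inequality to $A_0,A_J,\dots,A_{(n-1)J}$. For a sufficiently large integer $J$ and all $n$,
\[
\E\La_{nJ}\ge nc\Big(1-CR^d\sum_{k\ge1}(kJ-1)^{-d/2}\Big)\ge nc/2.\qedhere
\]
\end{proof}

\section{Estimates for the sausage in a bounded flow}\label{EST}

In this section the obstacles are carried and $|v|,|w|\le M$. The first two lemmas hold for each realization of the fields, with constants depending only on $d$, $K$ and $M$.

\begin{lemma}\label{BASIC}
For all $s$ and $x$, all carried obstacles $o$, and all integers $n\ge1$ and $0\le i<j$,
\begin{gather}
E_{s,x}\exp(c\La_{[s,s+n]})\le2^n,\label{EXPM}\\
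\int P_{s,y}(o\in S_{[s,s+1]})\,dy\le C,\label{HIT}\\
E_x\nu(S_{[i,i+1]}\cap S_{[j,\infty)})\le C(j-i)^{1-d/2}.\label{RET}
\end{gather}
\end{lemma}

\begin{proof}
Integrating (\ref{ITO}) over the trajectories gives $E_{s,x}\La_{[s,s+1]}\le C$. Integrating it over the starting point gives (\ref{HIT}).

For (\ref{EXPM}) we use Khas'minskii's argument. Write $\La_{[s,s+1]}^k$ as an integral over $k$ obstacles, order these by their hitting times, and apply the strong Markov property at each time in turn. This gives $E_{s,x}\La_{[s,s+1]}^k\le k!\,C^k$. The case $n=1$ follows, and the Markov property gives the rest.

By (\ref{NASH}) and (\ref{HIT}), $P_{s,x}(o\in S_{[s+r,s+r+1]})\le Cr^{-d/2}$. Summing, we find that $P_{s,x}(o\in S_{[s+r,\infty)})\le C(1+r)^{1-d/2}$ for all $r\ge0$. Condition on $\cF_{i+1}$ to obtain (\ref{RET}).
\end{proof}

By (\ref{EXPM}), there is a constant $C_1$ such that
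\begin{equation}\label{TAIL}
E_x(1+\La_n^2;\ \La_n>C_1n)\le Ce^{-n}.
\end{equation}
Next we count each obstacle at its last visit, as Dvoretzky and Erd\H os \cite{DE} did for the range of a random walk. Put
\[
\xi_j=\nu(S_{[j,j+1]}\setminus S_{[j+1,\infty)}),\qquad
\xi_{i,j}=\nu(S_{[i,i+1]}\setminus S_{[i+1,j]}),\qquad V(j,x)=E_{j,x}\xi_j.
\]
Then $0\le V\le C$. For $i<j$, the variable $\xi_{i,j}$ is $\cF_j$-measurable and, by (\ref{RET}),
\begin{equation}\label{APP}
\xi_{i,j}\ge\xi_i,\qquad E_x(\xi_{i,j}-\xi_i)\le C(j-i)^{1-d/2}.
\end{equation}

\begin{lemma}\label{ADD}
For all $x$ and all integers $n\ge1$,
\[
E_x\Big(\La_n-\sum_{j<n}V(j,X_j)\Big)^2\le Cn\,m(n).
\]
\end{lemma}

\begin{proof}
We have $\La_n=\sum_{j<n}\xi_j+R_n$, where $R_n=\nu(S_n\cap S_{[n,\infty)})\le\La_n$. Since $\sum_{r=1}^nr^{1-d/2}\le Cm(n)$, estimate (\ref{RET}) gives $E_xR_n\le Cm(n)$. Then (\ref{TAIL}) gives
\[
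E_xR_n^2\le C_1nE_xR_n+C\le Cn\,m(n).
\]
Put $D_j=\xi_j-V(j,X_j)$. Then $E_x(D_j|\cF_j)=0$, $E_xD_j^2\le C$ and $-D_j\le C$. For $i<j$, by (\ref{APP}),
\[
E_x(D_iD_j)=E_x\big((\xi_{i,j}-\xi_i)(-D_j)\big)\le C(j-i)^{1-d/2}.
\]
Summing over $i$ and $j$ completes the proof.
\end{proof}

To average $V$ along the path we make the following assumption.
\begin{itemize}
\item[(R)] The obstacles are carried, and $|v|,|w|\le M$. The law of $(v,w)$ is invariant under translation by $\Z^{1+d}$. For some $\ell<\infty$, the restrictions of $(v,w)$ to $\R\times A$ and $\R\times B$ are independent whenever $A,B\subseteq\R^d$ are at distance at least $\ell$.
\end{itemize}
Under (R) we ask for stationarity only with respect to integer translations, so deterministic periodic fields are included. No mixing in time is required, and the fields need not have mean zero. After an independent uniform translation in $[0,1)^{1+d}$, the fields are stationary and ergodic in the earlier sense, and this defines $\gamma$.

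\begin{lemma}\label{VAR}
Assume {\rm(R)}. There is a constant $C(d,K,M,\ell)$ such that, for all $s$, $x$ and $t\ge0$,
\[
\E_{s,x}\big(\La_{[s,s+t]}-\gamma t\big)^2\le C(1+t)\,m(t).
\]
\end{lemma}

\begin{proof}
Translate the fields in space by an independent uniform variable $U\in[0,1)^d$. Take as the environment the translated fields together with $U$ modulo $\Z^d$. Its law is invariant under $\Z\times\R^d$. By the calculation (\ref{MT}), $(\eta_j)_{j\ge0}$ is a stationary Markov chain; call its transition operator $\Pi$. For a square-integrable function $G$ of the environment, write $\|G\|_2^2=\E G^2$, and define the spectral measure $e_G$ by
\[
\E(G\cdot G\circ\theta_{0,x})=\int e^{ik\cdot x}e_G(dk).
\]
For each Borel set $B$, the map $G\mapsto e_G(B)^{1/2}$ is a seminorm. Put $V=V(0,0)$, $\gamma'=\E V$ and $F=V-\gamma'$. We claim that
\begin{equation}\label{SPEC}
e_F(|k|\le r)\le Cr^{d-2}\qquad(0<r\le1).
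\end{equation}

For integers $L\ge1$, set
\[
V_L=E_0\Big(\xi_{0,L};\ \sup_{s\le L}|X_s|\le(M+1)L\Big).
\]
Obstacles move at speed at most $M$, so $V_L$ depends only on the fields in $\R\times B(0,CL)$. On the excluded event $\sup_{s\le L}|W_s|>L$. Hence (\ref{APP}), (\ref{EXPM}) and Cauchy--Schwarz give $|V-V_L|\le CL^{1-d/2}$. Let $F_i$ be $V_{2^i}-V_{2^{i-1}}$ minus its conditional mean given $U$, where $V_{1/2}=0$. Then
\[
F=\E(F|U)+\sum_{i\ge0}F_i,\qquad |F_i|\le C2^{i(1-d/2)}.
\]
The first term has spectrum in $2\pi\Z^d\setminus\{0\}$. By (R), $F_i$ and $F_i\circ\theta_{0,x}$ are orthogonal when $|x|>C2^i$. So $e_{F_i}$ has a density bounded by $C2^{id}2^{i(2-d)}=C4^i$. Therefore
\[
e_F(|k|\le r)^{1/2}\le C\sum_{i\ge0}\min\big(2^{i(1-d/2)},\,2^ir^{d/2}\big)\le Cr^{d/2-1},
\]
which is (\ref{SPEC}). Summing over dyadic shells, we deduce that
\begin{equation}\label{HM}
\int\frac{e_F(dk)}{n^{-1}+(1\wedge|k|^2)}\le Cm(n).
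\end{equation}

We now use the resolvent method of Kipnis and Varadhan \cite{KV}. Let $G$ solve $(1+n^{-1})G-\Pi G=F$, and put
\[
\mathcal E=\|G\|_2^2-\|\Pi G\|_2^2=\E\var(G(\eta_1)|\eta_0).
\]
By (\ref{ARO}), the density of $X_1$ is bounded below on $B=[0,1]^d$. Hence
\[
\mathcal E\ge c\int_B\int_B\|G\circ\theta_{1,y}-G\circ\theta_{1,y'}\|_2^2\,dy\,dy'
=2c\int\big(1-|\widehat{1_B}(k)|^2\big)e_G(dk)\ge c'\int(1\wedge|k|^2)\,e_G(dk).
\]
Also $\E(G(G-\Pi G))\ge\mathcal E/2$. By (\ref{HM}) and Cauchy--Schwarz in the spectral representation,
\[
n^{-1}\|G\|_2^2+\tfrac12\mathcal E\le\E(FG)\le Cm(n)^{1/2}\big(n^{-1}\|G\|_2^2+\mathcal E\big)^{1/2}.
\]
Thus $\|G\|_2^2+n\mathcal E\le Cn\,m(n)$. In the identity
\[
\sum_{j<n}F(\eta_j)=\frac1n\sum_{j<n}G(\eta_j)+G(\eta_0)-G(\eta_n)+\sum_{j<n}\big(G(\eta_{j+1})-\Pi G(\eta_j)\big),
\]
the last sum is a martingale with second moment $n\mathcal E$. So the left side has second moment at most $Cn\,m(n)$. With Lemma \ref{ADD}, and in terms of the original fields, this gives
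\[
\int_B\E_{0,y}(\La_n-\gamma'n)^2\,dy\le Cn\,m(n).
\]

Finally, start from any $(s,x)$. By (\ref{EXPM}) we may suppose that $t\ge3$. Put $s'=\lceil s\rceil+1$ and $n=\lfloor s+t-s'\rfloor$. The difference $\La_{[s,s+t]}-\La_{[s',s'+n]}$ is bounded in $L^2$. By (\ref{ARO}) and invariance under $\Z^{1+d}$,
\[
\E_{s,x}(\La_{[s',s'+n]}-\gamma'n)^2\le C\int e^{-|x-y|^2/C}\,\E_{0,y}(\La_n-\gamma'n)^2\,dy\le Cn\,m(n).
\]
This proves the estimate with $\gamma'$ in place of $\gamma$. Averaging over $(s,x)\in[0,1)^{1+d}$ shows that $\gamma'=\gamma$.
\end{proof}

\section{Dependence of the growth rate on the flow}\label{DEP}

We normalize capacity by $\capp(K)=\frac12\|\nabla h_K\|^2$, where $h_K$ is the equilibrium potential of $K$. The lower bound below is related to the Pascal principle for moving traps \cite{MOBC,DGRS,PeSo}, and to the comparison between the capacities of a Markov chain and of its symmetrization \cite{GL}.

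\begin{theorem}\label{CAP}
Assume {\rm(V)} and let the obstacles be carried, with $K\subseteq B(0,r)$. Then {\rm(O)} holds and
\[
\capp(K)\le\gamma\le C_d\big(r^{d-2}+r^{d-1}(\E|v|+\E|w|)\big).
\]
Moreover $\gamma=\capp(K)$ if and only if, almost surely, $v$ and $w$ agree almost everywhere with one and the same function of time alone.
\end{theorem}

In particular, every non-zero flow strictly increases the loss on fixed obstacles.

\begin{proof}
In (\ref{ITO}) take $\phi$ to be a standard cut-off function on scale $r$, and take $Z=\Phi(z)$. Integrate over $z$, substituting $y=X_s-\Phi_s(z)$ at time $s$. By Lemma \ref{STAT}, $\E|v(s,X_s)|=\E|v|$ and $\E|w(s,X_s-y)|=\E|w|$. Hence
\[
\E\La_t\le C_d\big(r^d+tr^{d-2}+tr^{d-1}(\E|v|+\E|w|)\big),
\]
which gives the upper bound.

Now put $Z_s=\Phi_s(0)$. The diffusion $Y=X-Z$ preserves Lebesgue measure and has the locally bounded, divergence-free drift
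\[
b(s,y)=v(s,Z_s+y)-w(s,Z_s)=(v\circ\theta_{0,y}-w)(\theta_{s,Z_s}\omega).
\]
Fix a positive integer $n$ and, for compact $K'$, put
\[
H(K')=\int P_y(Y\text{ visits }K'\text{ during }[0,n])\,dy.
\]
This is finite by (\ref{ITO}). By stationarity, $\E\La_n=\E H(K)$.

Let $K^\kappa$ be the closed $\kappa$-neighbourhood of $K$. Choose a smooth $\chi\ge0$, positive near $K$ and supported in $K^\kappa$, and set
\[
h^\lambda(s,y)=1-E\Big(\exp\Big\{-\lambda\int_s^n\chi(Y_t)\,dt\Big\}\ \Big|\ Y_s=y\Big).
\]
By Duhamel's formula and invariance of Lebesgue measure,
\[
\int_0^n\!\!\int\lambda\chi(1-h^\lambda)\,dy\,ds=\int h^\lambda(0,y)\,dy\le H(K^\kappa).
\]
Define $h^{\lambda,L}$ in the same way, but stop the integral when $Y$ leaves $B(0,L)$. This function solves
\[
\partial_sh+\tfrac12\Delta h+b\cdot\nabla h+\lambda\chi(1-h)=0
\]
in the ball, and vanishes on its boundary and at time $n$. Multiply the equation by $h^{\lambda,L}$ and integrate. The drift term vanishes, leaving
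\[
\tfrac12\|h^{\lambda,L}(s)\|^2+\tfrac12\int_s^n\|\nabla h^{\lambda,L}\|^2\le\int_0^n\!\!\int\lambda\chi(1-h^{\lambda,L}).
\]
Let $L\to\infty$ and then $\lambda\to\infty$. The functions increase to a limit $h\in L^2((0,n),H^1(\R^d))$ with $\frac12\int_0^n\|\nabla h\|^2\le H(K^\kappa)$. This limit equals $1$ near $K$, and is a weak solution of $\partial_sh+\frac12\Delta h+b\cdot\nabla h=0$ off $K^\kappa$. Now $-\frac12\Delta h_K$ is a measure on $K$ of mass $\capp(K)$, so $\frac12\int\nabla h\cdot\nabla h_K\,dy=\capp(K)$. With $\tilde h=h-h_K$, it follows that
\begin{equation}\label{DEF}
H(K^\kappa)\ge n\capp(K)+\tfrac12\int_0^n\|\nabla\tilde h\|^2\,ds.
\end{equation}

Fix $\varphi\in C_c^\infty((0,1)\times K^c)$ and put $\varphi_j(s,y)=\varphi(s-j,y)$. For $\kappa$ small and $0\le j<n$, the equation for $h$ gives
\[
\iint\varphi_j\,b\cdot\nabla h_K=\iint\big(\tilde h\,\partial_s\varphi_j+\tfrac12\nabla\tilde h\cdot\nabla\varphi_j-\varphi_j\,b\cdot\nabla\tilde h\big).
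\]
Using Sobolev's inequality for the first term on the right, we obtain
\[
A_j:=\frac{\big|\iint\varphi_j\,b\cdot\nabla h_K\big|^2}{1+\iint|\varphi_jb|^2}\le C_\varphi\int_j^{j+1}\|\nabla\tilde h\|^2\,ds.
\]
Insert this in (\ref{DEF}), let $\kappa\to0$ and take expectations. By Lemma \ref{STAT} all the $A_j$ have the same law, so
\[
\E\La_n\ge n\big(\capp(K)+\E A_0/(2C_\varphi)\big).
\]
This completes the proof of (O) and gives the lower bound.

Suppose that $\gamma=\capp(K)$. Then $A_0=0$ almost surely for every $\varphi$, so $b\cdot\nabla h_K=0$ almost everywhere on $\Omega\times(0,1)\times K^c$. By Lemma \ref{STAT} and the continuity of translations in $L^1(\Omega)$,
\[
(v\circ\theta_{0,y}-w)\cdot\nabla h_K(y)=0\quad\text{in }L^1(\Omega),\text{ for all }y\notin K.
\]
As $|y|\to\infty$ we have $\nabla h_K(y)=-c|y|^{-d}(y+o(|y|))$ with $c>0$. So, for every $x$ and every unit vector $a$,
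\[
a\cdot v\circ\theta_{0,x+Ra}\to a\cdot w\quad\text{in }L^1(\Omega),\text{ as }R\to\infty.
\]
The case $x=0$, composed with $\theta_{0,x}$, shows that this limit is also $a\cdot w\circ\theta_{0,x}$. Thus $w$ is invariant under spatial translations. Consequently $\E|a\cdot(v-w)|=\E|a\cdot(v\circ\theta_{0,Ra}-w)|\to0$, and $v=w$.

Conversely, if $v$ and $w$ are the same function of time alone, then $\La_t$ is the volume of a Wiener sausage, and $\gamma=\capp(K)$ by \cite{Spi}.
\end{proof}

\section{Homogenization in a moving perforated domain}\label{HOM}

We come to the main results, which extend Theorems 6.1 and 6.2 of \cite{HHNZ}. Throughout this section we assume only (V), (O) and (P). Recall that $\rho=\sigma^{-2}$.

\begin{theorem}\label{PDE}
As $\rho\to0$,
\[
\sup_{t\ge0}\ \sup_{\|f\|\le1}\ \E\,\|u(t)-e^{-\rho\gamma t}u_0(t)\|^2\to0.
\]
Moreover, for almost every $\omega$ and all $f\in L^2(\R^d)$,
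\[
\sup_{t\ge0}E_\mu\|u^{(\sigma)}(t)-e^{-\gamma t}u_0^{(\sigma)}(t)\|^2\to0.
\]
\end{theorem}

Thus, whenever $u_0^{(\sigma)}$ converges in $L^2$ to the solution of the Cauchy problem for $\frac12\divv\bar a\nabla$, the function $u^{(\sigma)}$ converges to the solution for $\frac12\divv\bar a\nabla-\gamma$.

\begin{proof}
Fix $\delta\in(0,1)$ and $R<\infty$. Constants $C$ depend only on $d$, $\gamma$ and $C_0$. Put
\[
t_k=k\delta/\rho,\qquad n=\lceil\delta^{-3/2}\rceil,\qquad q=e^{-\gamma\delta},\qquad \kappa=\frac{\delta^3}{1+C_0L(\delta^2)}.
\]
For an integer $J\ge1$, and with $j$ running over integers, define
\[
S^k=S_{[t_k,t_{k+1}]},\qquad \tilde S^k=S^k\cap\bigcup_{t_k+J\le j\le t_{k+1}-J}N_j,\qquad \chi_k=1_{\{\mu(S^k)=0\}}.
\]
Let $\mathsf P$ denote either $P^{t_{k+1},y}$ or $P_{t_k,y}$. By (\ref{NASH}), we can choose $J=J(\delta,R)$ so that, for every obstacle $o$,
\begin{equation}\label{SMALL}
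\mathsf P(o\in\tilde S^k)\le CR^d\sum_{i\ge J}i^{-d/2}\le\kappa^2.
\end{equation}
Consider the events
\[
G_k=\{\gamma\delta-\delta^2\le\rho\nu(\tilde S^k)\le\rho\nu(S^k)\le\gamma\delta+\delta^2\},\qquad G=\bigcap_{k<n}G_k.
\]

\emph{The event $G$ is likely.} By Theorem \ref{LLN}, $\rho\nu(S^k)\to\gamma\delta$ almost surely. Also, for small $\rho$,
\[
\nu(S^k\setminus\tilde S^k)\le\La_{[t_k,t_k+J+1]}+\La_{[t_{k+1}-J,t_{k+1}]}+\sum_{t_k\le j\le t_{k+1}}\nu(S_{[j,j+1]}\setminus N_j).
\]
The first two terms are almost surely $o(1/\rho)$, because the variables $\La_{[j,j+1]}$ are integrable and identically distributed. By Birkhoff's theorem, $\rho$ times the sum converges to $\delta\Xi_R$, where $\Xi_R$ is the conditional mean of $\nu(S_1\setminus N_0)$ given the $\Theta_1$-invariant events. By (O), $\Xi_R\downarrow0$ as $R\to\infty$. So, if
\[
z_r(\omega)=P_0(G\text{ fails for some }\rho\le r),
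\]
then, for almost every $\omega$,
\begin{equation}\label{ZR}
\lim_{r\to0}z_r\le P_0(\Xi_R\ge\delta),\qquad \lim_{R\to\infty}P_0(\Xi_R\ge\delta)=0.
\end{equation}

\emph{A single step.} We show that, for every function $F\ge0$ of the path which does not depend on $\mu$,
\begin{equation}\label{STEP}
E_\mu\big|\mathsf E(F(\chi_k-q))\big|\le C\delta^2\,\mathsf E(F^2)^{1/2}+\mathsf E(F^2;G_k^c)^{1/2}.
\end{equation}
We may suppose that $\mathsf E(F^2)=1$. The last term accounts for $G_k^c$. On $G_k$, put $a=\mu(\tilde S^k)$ and write
\[
\chi_k-q=(\chi_k-1+a)+(1-\rho\nu(\tilde S^k)-q)-(a-\rho\nu(\tilde S^k)).
\]
The first bracket is bounded in modulus by $\mu(S^k\setminus\tilde S^k)+a(a-1)$. By (P), this has $\mu$-mean at most $2\delta^2+C_0(\gamma\delta+\delta^2)^2$. The second bracket is bounded in modulus by $C\delta^2$. The third contributes $\mu(h)-\rho\nu(h)$, where
\[
h(o)=\mathsf E(F;\ G_k,\ o\in\tilde S^k).
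\]
Now $0\le h\le\kappa$ by (\ref{SMALL}), and $\rho\nu(h)\le C\delta$. Splitting according to whether $g_\rho>1+\delta^2$, we find that
\begin{align*}
\var_\mu\mu(h)&=\rho\nu(h^2)+\rho^2\iint(g_\rho-1)\,h\otimes h\,d\nu\,d\nu\\
&\le\big(1+C_0L(\delta^2)\big)\kappa\,\rho\nu(h)+\delta^2(\rho\nu(h))^2\le C\delta^4.
\end{align*}
This proves (\ref{STEP}).

\emph{Combining the steps.} By linearity we may suppose that $f\ge0$. Put
\[
D(t)=u(t)-e^{-\rho\gamma t}u_0(t),\qquad \bar D(t,y)=E_\mu|D(t,y)|,\qquad
[f]=\Big(\int f(x)^2P_x(G^c)\,dx\Big)^{1/2}.
\]
Since $|D|\le u_0$, we have $E_\mu\|D(t)\|^2\le\|f\|\,\|\bar D(t)\|$.

Let $A_{s,t}\psi(y)=E^{t,y}(\psi(X_s);\mu(S_{[s,t]})=0)$ be the evolution operator with absorption. By the Markov property, for $t\ge t_k$,
\begin{equation}\label{REC}
D(t,y)=A_{t_k,t}D(t_k)(y)+q^kE^{t,y}\Big(f(X_0)\big(1_{\{\mu(S_{[t_k,t]})=0\}}-e^{-\rho\gamma(t-t_k)}\big)\Big),
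\end{equation}
where the first term is absent when $k=0$. The operator $A_{s,t}$ is dominated by the evolution operator without absorption, which is a contraction of $L^2$ and does not depend on $\mu$. So the first term contributes at most $\|\bar D(t_k)\|$ to $\|\bar D(t)\|$, whatever the dependence between $A_{t_k,t}$ and $D(t_k)$.

For the second term there are three cases.
\begin{itemize}
\item If $k<n$ and $t=t_{k+1}$, it contributes at most $C\delta^2\|f\|+[f]$, by (\ref{STEP}) with $F=f(X_0)$.
\item If $k<n$ and $t_k\le t<t_{k+1}$, it contributes at most $C\delta\|f\|+[f]$, because $E_\mu\mu(S^k)\le C\delta$ on $G$.
\item If $k=n$, it contributes at most $q^n\|f\|\le C\delta^{1/2}\|f\|$.
\end{itemize}
Adding these contributions gives
\begin{equation}\label{SUM}
\sup_{t\ge0}E_\mu\|D(t)\|^2\le C\delta^{1/2}\|f\|^2+(n+1)\|f\|\,[f].
\end{equation}

For $\rho\le r$ we have $P_x(G^c)\le z_r(\theta_{0,x}\omega)$, so $\E([f]^2)\le\|f\|^2\,\E z_r$. Take expectations in (\ref{SUM}). Let $r\to0$, then $R\to\infty$, and then $\delta\to0$. By (\ref{ZR}), the first assertion follows.

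For the second it suffices, by contractivity, to take $f$ bounded and of compact support. Apply (\ref{SUM}) to $f(\cdot/\sigma)$ and rescale. By Wiener's ergodic theorem for balls, off a null set which does not depend on $f$,
\[
\limsup_{\sigma\to\infty}\int f(x)^2z_r(\theta_{0,\sigma x}\omega)\,dx\le C_f\,\E(z_r|\mathcal I),
\]
where $\mathcal I$ is the $\sigma$-algebra of spatially invariant events. Take the same three limits, along sequences, using (\ref{ZR}) and conditional dominated convergence.
\end{proof}

\begin{theorem}\label{PATH}
For almost every $\omega$ and all positive rationals $s,s_1,\dots,s_l$, as $\rho\to0$,
\[
E_\mu\big|E_0(F;\rho T>s)-e^{-\gamma s}E_0F\big|\to0,
\]
uniformly over all $F=\prod_i\phi_i(X_{s_i/\rho})$ with $\phi_i:\R^d\to[0,1]$ Borel.

Consequently, suppose that $X^{(\sigma)}_t=\sigma^{-1}X_{\sigma^2t}$ converges weakly to a continuous process $\bar X$, either under $\PP$ or for almost every $\omega$. Then $(X^{(\sigma)},\sigma^{-2}T)$ converges in the same sense to $(\bar X,\bar T)$, where $\bar T$ is independent of $\bar X$ and exponential of parameter $\gamma$.
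\end{theorem}

\begin{proof}
Keep the notation of the last proof. Choose $\delta$ so that $n'=s/\delta$ is an integer and $n'\le n$. Then
\[
1_{\{\rho T>s\}}-e^{-\gamma s}=\sum_{k<n'}q^{n'-k-1}\chi_0\cdots\chi_{k-1}(\chi_k-q).
\]
Let $F_k$ be the product of those factors of $F$ for which $s_i/\rho>t_k$. By the Markov property, the $k$th term contributes at most $E_0|E_{t_k,X_{t_k}}(F_k(\chi_k-q))|$. By (\ref{STEP}), the quantity in the statement is therefore at most $Cs\delta+nP_0(G^c)^{1/2}$. The first assertion follows from (\ref{ZR}). It shows that $\sigma^{-2}T$ is tight, and it identifies the finite-dimensional distributions of any weak limit of the pair.
\end{proof}

\section{The rate of convergence for Poisson obstacles}\label{ROC}

In this section $\mu$ is Poisson given $\omega$. Let $Y$ be an independent copy of $X$ under $P^{t,y}$, and put $I=\nu(S_t(X)\cap S_t(Y))$. As in \cite{HHNZ}, formula (\ref{REP}) gives
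\begin{equation}\label{MOM}
E_\mu u(t,y)=E^{t,y}\big(f(X_0)e^{-\rho\La_t}\big),\qquad
\var_\mu u(t,y)=E^{t,y}\big(f(X_0)f(Y_0)\,k(X,Y)\big),
\end{equation}
where
\[
k(X,Y)=e^{-\rho\La_t(X)-\rho\La_t(Y)}(e^{\rho I}-1).
\]
Recall the rate $\ve_\rho$ from (\ref{RATE}).

\begin{theorem}\label{UP}
Assume {\rm(R)}. There is a constant $C(d,K,M,\ell)$ such that, for all $\rho\in(0,1]$, $t\ge0$ and $f\in L^2(\R^d)$,
\[
\E\,\|u(t)-e^{-\rho\gamma t}u_0(t)\|^2\le C\ve_\rho\|f\|^2.
\]
\end{theorem}

\begin{proof}
By Theorem \ref{CAP}, $\gamma\ge\capp(K)$. Note that $m(t)$ is non-decreasing and $m(t)/t$ is non-increasing. For $a,b\ge0$ we have $|e^{-a}-e^{-b}|\le|a-b|/(1\vee b)$. So Lemma \ref{VAR} gives, for all $x$ and $t$,
\[
\E_{0,x}(e^{-\rho\La_t}-e^{-\rho\gamma t})^2\le\frac{C\rho^2(1+t)m(t)}{(1\vee\rho\gamma t)^2}\le C\ve_\rho.
\]
By (\ref{MOM}) and Jensen's inequality, it follows that $\E\|E_\mu u(t)-e^{-\rho\gamma t}u_0(t)\|^2\le C\ve_\rho\|f\|^2$.

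We turn to the variance. The kernel $k$ is symmetric and non-negative, so
\[
\int\var_\mu u(t,y)\,dy\le\int E^{t,y}\big(f(X_0)^2k\big)\,dy=\int f(x)^2\tilde E_xk\,dx.
\]
Here $\tilde E_x$ means that $X$ has law $P_x$ and that, given $X$, the path $Y$ has law $P^{t,X_t}$.

Cover $[0,t]$ by the intervals $I_j=[(t-j-1)^+,t-j]$, for integers $0\le j\le t$. Put $h_j(o,y)=P^{t,y}(o\in S_{I_j})$. By (\ref{HIT}), and by (\ref{NASH}) applied between the times $t-j$ and $t$,
\[
\int h_j(o,y)\,dy\le C,\qquad h_j(o,y)\le C(1+j)^{-d/2}.
\]
Using (\ref{NASH}) again, $E_x(h_j(o,X_t)|\cF_{t-i})\le C(1+\max(i,j))^{-d/2}$. Since $S_{I_i}(X)$ is $\cF_{t-i}$-measurable and $E_x\La_{I_i}\le C$, we obtain
\[
\tilde E_xI\le\sum_{i,j}E_x\int_{S_{I_i}}h_j(o,X_t)\,\nu(do)\le C\sum_{i,j}(1+\max(i,j))^{-d/2}\le Cm(t).
\]

Now $k\le\rho Ie^{-\rho\La_t(X)}$ and $k\le1$. If $t\le1/\rho$, then $\tilde E_xk\le C\rho m(t)\le C\ve_\rho$. If $t>1/\rho$, we use instead
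\[
k\le\frac{2I}{\gamma t}+1_{\{\La_t(X)<\gamma t/2\}}.
\]
With Lemma \ref{VAR} and Chebyshev's inequality, this gives $\E\tilde E_xk\le Cm(t)/t\le C\ve_\rho$.
\end{proof}

The matching lower bound comes from the variance alone. It therefore applies to every approximation of $u$ which does not depend on the positions of the obstacles. It needs neither periodicity nor stationarity.

\begin{lemma}\label{LOW}
Let the obstacles be fixed translates of $K$. Let $v=\frac12\divv\beta$ be deterministic, with $\beta$ antisymmetric and $|v|,|\beta|\le M$. Given $t,\lambda>0$, there are $c>0$ and $\sigma_0<\infty$, depending only on $t,\lambda,d,K,M$, with the following property. If $\sigma\ge\sigma_0$ and $\|f\|\le1$, and if the set $B=\{y:|E_\mu u^{(\sigma)}(t,y)|\ge\lambda\}$ has volume at least $\lambda$, then
\[
\int\var_\mu u^{(\sigma)}(t,y)\,dy\ge c\,\ve_\rho.
\]
\end{lemma}

\begin{proof}
Put $N=\sigma^2t$ and $f_\sigma=f(\cdot/\sigma)$, and identify the obstacle $K+z$ with $z$. Expand $e^{\rho I}-1$ in (\ref{MOM}). Each power of $I$ is a positive semi-definite kernel, so we may keep only the first. This gives
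\begin{equation}\label{CHAOS}
\var_\mu u(N,y)\ge\rho\int a(y,z)^2\,dz,\qquad a(y,z)=E^{N,y}\big(f_\sigma(X_0)e^{-\rho\La_N};z\in S_N\big).
\end{equation}
Under $P^{N,y}$, the path $\hat X_s=X_{N-s}$ is the diffusion from $y$ with drift $-v(N-s,\cdot)$, to which all our estimates apply. We mark its laws and sausages with a hat. Let $\tau$ be the time at which it first hits $K+z$.

We shall choose a small $\vartheta>0$, then a small $\delta\le\vartheta^{1/2}/2$, and finally $\sigma_0$. Put $n=\lceil\vartheta\sigma^2\rceil$. Write $a=a_1+a_2$, where the two terms come from the events $\{\tau\le n\}$ and $\{n<\tau\le N\}$.

By (\ref{NASH}), applied between the times $N-n$ and $N$,
\[
|a_2(y,z)|\le Cn^{-d/2}\psi(z),\qquad \psi(z)=\int|f_\sigma(x)|\,P_x(z\in S_N)\,dx.
\]
By Lemma \ref{BASIC}, the integrals of $P_x(z\in S_N)$ in $x$ and in $z$ are both at most $CN$. Schur's test gives $\|\psi\|\le CN\sigma^{d/2}$. Hence
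\begin{equation}\label{ATWO}
\iint_{|y-z|\le\delta\sigma}a_2^2\,dy\,dz\le C\vartheta^{-d}\delta^d\sigma^4\le C\vartheta^{-d}\delta^d\,\sigma^dm(\sigma^2).
\end{equation}

To estimate $a_1$, put
\[
H(s,x)=\hat E_{s,x}\big(f_\sigma(\hat X_N)e^{-\rho\hat\La_{[s,N]}}\big),
\]
so that $H(0,y)=E_\mu u(N,y)$. By (\ref{NASH}), $\hat E_{s,x}|f_\sigma(\hat X_N)|\le A:=Ct^{-d/4}$ for $s\le N/2$. With $n'=\vartheta^{1/2}\sigma^2\le N/2$, the Markov property gives, for $s\le n'$,
\[
|H(s,x)-\hat E_{s,x}H(n',\hat X_{n'})|\le A\rho\,\hat E_{s,x}\hat\La_{[s,n']}\le C\vartheta^{1/2}.
\]
In view of (\ref{HOL}), we can fix $\vartheta$ so small that, for large $\sigma$, we have $A\rho C_1n\le\lambda/4$ and
\[
|H(s,x)-H(0,y)|\le\lambda/4\qquad(0\le s\le n,\ |x-y|^2\le n).
\]
If $|y-z|\le\delta\sigma$ and $\sigma$ is large, then $K+z\subseteq B(y,n^{1/2})$. The strong Markov property at $\tau$ and (\ref{TAIL}) now give
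\begin{align}
|a_1-H(0,y)\hat P_y(\tau\le n)|&\le\tfrac14\lambda\,\hat P_y(\tau\le n)+A\hat E_y(1\wedge\rho\hat\La_\tau;\tau\le n)\notag\\
&\le\tfrac12\lambda\,\hat P_y(\tau\le n)+Ce^{-n}.\label{AONE}
\end{align}

Since $\capp(K)>0$, the set $K$ supports a probability measure with bounded Newtonian potential. Mollify it to obtain densities $\pi_\kappa$ supported in $K^\kappa$, for $\kappa\le1$, whose potentials obey the same bound. Let $r_0=1+\max_{x\in K}|x|$. By the two sides of (\ref{ARO}) and the strong Markov property, for $r_0\le|y-z|\le n^{1/2}$,
\[
c|y-z|^{2-d}\le\hat E_y\int_0^n\pi_\kappa(\hat X_s-z)\,ds\le C\hat P_y(\hat X\text{ visits }K^\kappa+z\text{ by time }n).
\]
Let $\kappa\to0$ and use (\ref{AONE}). For large $\sigma$ we find that $|a_1(y,z)|\ge c|y-z|^{2-d}$ whenever $y\in\sigma B$ and $r_0\le|y-z|\le\delta\sigma$. Thus
\[
\iint_{|y-z|\le\delta\sigma}a_1^2\,dy\,dz\ge c\sigma^d\int_{r_0}^{\delta\sigma}r^{3-d}\,dr\ge c'\delta\,\sigma^dm(\sigma^2),
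\]
where $c'$ does not depend on $\delta$. Choose $\delta$ so that the bound in (\ref{ATWO}) is at most a quarter of this. Then $\iint a^2\ge c\sigma^dm(\sigma^2)$, and the lemma follows from (\ref{CHAOS}) on rescaling.
\end{proof}

We can now give the exact order of the error in \cite[Theorem 6.1]{HHNZ}.

\begin{theorem}\label{SHARP}
Let $v$ be bounded, measurable, divergence-free and $\Z^{1+d}$-periodic, with zero spatial mean at each time. Let the obstacles be fixed translates of $K$, forming a Poisson array of intensity $\rho=\sigma^{-2}$. Let $f\in L^2(\R^d)$ be non-zero, and let $\bar u$ solve the Cauchy problem for $\frac12\divv\bar a\nabla-\gamma$ with initial data $f$. Then, for every $t>0$ and all sufficiently large $\sigma$,
\[
c\,\ve_\rho\le\E\int_{\R^d}|u^{(\sigma)}(t,x)-\bar u(t,x)|^2\,dx\le C(1+t^{-1})\|f\|^2\,\ve_\rho,
\]
where $c=c(v,K,f,t)>0$ and $C=C(d,K,\|v\|_\infty)$. The mean-square error is thus of order $\sigma^{-1}$ for $d=3$, of order $\sigma^{-2}\log\sigma$ for $d=4$, and of order $\sigma^{-2}$ for $d\ge5$.
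\end{theorem}

\begin{proof}
We have $\bar u(t)=e^{-\gamma t}\bar u_0(t)$. The upper bound follows from Theorem \ref{UP} and (\ref{GSE}), since $\sigma^{-2}\le\ve_\rho$. It implies that $E_\mu u^{(\sigma)}(t)\to\bar u(t)$ in $L^2$. This limit is non-zero, because the heat semigroup is injective. So, after normalizing $f$, the hypothesis of Lemma \ref{LOW} holds for some $\lambda>0$ and all large $\sigma$.
\end{proof}

\section{Two cases in which homogenization fails}\label{FAIL}

In both examples the obstacles are fixed unit balls with Poisson centres.

\emph{Infinite mean speed.} Take $v(x)=(\psi(x_2),0,\dots,0)$, where $\psi\ge0$ is continuous, stationary and ergodic. Suppose that $\E\psi=\infty$; all moments of order less than $1$ may be finite. The second coordinate of $X$ is a Brownian motion, so the ergodic theorem gives $X^1_t/t\to\infty$ almost surely. Since $\La_t\ge c|X_t^1|$, it follows that $\rho T\to0$ in probability. There is no finite loss rate.

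\emph{Dimension two.} Even for a bounded flow, there may be no scaling under which $T$ is asymptotically exponential. Let $a$ have period $4$ and take the values $0$, $1$, $-1$ on $[0,2)$, $[2,3)$, $[3,4)$ respectively. With $U_k$ independent and uniform on $[0,4)$, set
\[
v(t,x)=\Big(\sum_{k\ge1}c_k\,a(U_k+t/L_k),\ 0\Big).
\]
Take $c_1=1$ and $c_{k+1}=\min(c_k/2,1/L_k)$. Choose the $L_k$ with rationally independent reciprocals, so that $v$ is stationary and ergodic. Over any subinterval of $[0,3L_k]$, the terms other than the $k$th displace the particle by at most $d_k=6+\sum_{i<k}c_iL_i$.

The mean area of a planar Wiener sausage at time $t$ is $o(t)$ \cite{Spi}. Given $c_k$ and $d_k$, we can therefore take $L_k$ so large that the following hold:
\begin{itemize}
\item the intensity $\rho_k=k^2/(c_kL_k)$ is at most $1/k$;
\item the Wiener sausage of radius $d_k+1$ has mean area at most $c_kL_k/k^3$ at time $2L_k$;
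\item $d_k+|W_{L_k/k}|\le c_kL_k/(2k)$ with probability at least $1-1/k$.
\end{itemize}

Almost surely $U_k\le1$ for infinitely many $k$. For such $k$, the $k$th term of $v$ vanishes until the time $s_k=(2-U_k)L_k\in[L_k,2L_k]$, and then equals $c_k$ for a time $L_k$. Hence $\rho_kE_0\La_{s_k}\le1/k$. In the following time $L_k/k$ the particle advances by at least $c_kL_k/(2k)$, with probability at least $1-1/k$. On this event $\rho_k\La_{s_k+L_k/k}\ge k$. So, at intensity $\rho_k$,
\[
E_\mu P_0\big(s_k<T\le(1+1/k)s_k\big)\ge1-2/k-e^{-k}.
\]
For almost every flow, the lifetime is thus asymptotically deterministic along a sequence of intensities tending to $0$.

\end{document}
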